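\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\sys}{sys}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Twisted tori and planar curves]{A short proof that twisted tori have small extrinsic systole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vasudevan's extrinsic systolic inequality for tori in $\R^3$. The isoperimetric inequality at the center of the original proof is replaced by rays to infinity and the Jordan curve theorem.
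\end{abstract}

\maketitle

\section{Introduction}

A systolic inequality guarantees a short non-contractible loop on a manifold of small volume. The oldest one concerns a Riemannian $2$-torus $T$ (see \cite{Kat07}).

\begin{theorem}[Loewner]
Some non-contractible loop $\gamma$ on $T$ satisfies
\[
\length(\gamma)^2\leq \tfrac{2}{\sqrt3}\Area(T).
\]
\end{theorem}

When $T$ sits in $\R^3$, a loop can also be measured by its Euclidean diameter. Vasudevan \cite{Vas25a} discovered that twisting the embedding forces some non-contractible loop to be very small in this sense, even when all such loops are long. The purpose of this note is to give a simpler proof of that theorem.

Let $T\subset\R^3$ be a $C^1$-embedded torus, possibly knotted, with the induced metric. Homology has integer coefficients. Fix primitive classes $u,v\in H_1(T)$ such that $u$ vanishes in one component of $\R^3-T$ and $v$ vanishes in the other. It does not matter which component is the bounded one.

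\begin{definition}
We write $\sys_u(T)$ for the infimum of the lengths of closed curves on $T$ in the class $u$.
\end{definition}

The following is \cite[Theorem 1.3]{Vas25a}, with an explicit constant.

\begin{theorem}[Vasudevan]\label{main}
The class $v$ is represented by a simple closed curve $\gamma\subset T$ with
\[
\diam_{\R^3}\gamma\leq 13\left(\sys_u(T)^{-1/3}\Area(T)^{2/3}+\sys_u(T)^{-1}\Area(T)\right).
\]
\end{theorem}

\begin{remark}
Theorem~\ref{main} bounds the \emph{extrinsic systole} of $T$, the least diameter of a Euclidean ball containing a non-contractible loop of $T$. An example of Berdnikov \cite[Appendix A.1]{Vas25a} shows that the exponents in the first term are sharp.
\end{remark}

\begin{example}[\cite{Vas25a}]
Let $T$ be a $C^1$-isometric copy of $\R^2/\Z^2$ with $n\geq1$ twists, so that $u=(1,-n)$ and $v=(0,1)$. All non-contractible loops have length at least $1$. But $\sys_u(T)\geq n$, so one of them has Euclidean diameter at most $26n^{-1/3}$.
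\end{example}

\subsection{Earlier work and ideas in the proof of Theorem~\ref{main}}

The only previous proof we know is the one in \cite{Vas25a}, and we keep its outer frame. One intersects $T$ with a randomly placed cubical lattice. If no cube contains a representative of $v$, then the $2$-skeleton contains a curve $\omega\subset T$ whose class involves $u$. One fills $\omega$ inside the $2$-skeleton and cuts the filling along $T$, which produces a multiple of $u$ of controlled length. These ideas are Vasudevan's.

The difficulty is to control the multiplicity of the filling. In \cite[Section 3]{Vas25a} this is done by an isoperimetric inequality on the $2$-skeleton. Its proof develops norms on cellular chains, pushes $\omega$ into the $1$-skeleton, decomposes the resulting cycle into embedded loops, and contracts each loop by an induction on words in the three coordinate directions.

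Our observation is that these steps can be skipped, because all the lattice lines and planes already have a point in common, namely $\infty\in S^3$. Wherever $\omega$ meets a lattice line, we join it to $\infty$ along that line. Such a ray lies in both lattice planes through its starting point. So the rays cut $\omega$ into \emph{planar} curves, and these bound disks in their own planes. This is a version of the classical cone construction, arranged so that the cone never leaves the lattice planes. It is Lemma~\ref{rays} below, and it is the new ingredient. We also replace the case analysis of \cite[Lemmas 4.1 and 4.2]{Vas25a} by a standard level set argument. No result of \cite{Vas25a} is used in the proof.

\subsection{Relation to knot distortion}

Theorem~\ref{main} grew out of Gromov's question on the distortion of knots \cite{Gro83}. Pardon \cite{Par11} answered that question by slicing a torus with well-chosen boxes and planes, a precursor of the lattice method. Further distortion bounds, and extrinsic systolic inequalities for Seifert surfaces, are proved in \cite{Vas25b}.

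\section{A lattice variant of Theorem~\ref{main}}

A \emph{lattice plane} is a plane $x_i=k$ with $k\in\Z$, and a \emph{lattice line} is the intersection of two non-parallel lattice planes. Let $X^2$ be the union of the lattice planes and $X^1$ the union of the lattice lines. A smooth torus $T$ is in \emph{general position} if it misses $\Z^3$ and is transverse to all lattice planes and lines. In that case we put
\[
J=T\cap X^2,\qquad L=\length(J),\qquad N=|T\cap X^1|.
\]
The set $J$ is a finite graph whose $N$ vertices are the points of $T\cap X^1$, possibly together with some circles that have no vertices. The interior of each edge, and each of these circles, lies in an open square of $X^2-X^1$.

The next statement is \cite[Theorem 2.1]{Vas25a}, with $2N+1$ in place of $20(N+1)$.

\begin{theorem}\label{lattice}
Let $T$ be smooth and in general position. If $\sys_u(T)>(2N+1)L$, then one of the open unit cubes of $\R^3-X^2$ contains a simple closed curve on $T$ representing $v$.
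\end{theorem}

\subsection{Proof of Theorem~\ref{main}}

Suppose first that $T$ is smooth, and write $A=\Area(T)$ and $S=\sys_u(T)$.

\begin{lemma}\label{translate}
Some translate of $T$ is in general position and has $L+N\leq 6A$.
\end{lemma}

\begin{proof}
By Sard's theorem, $T+s$ is in general position for almost every $s\in[0,1]^3$. Let $\pi_i:\R^3\to\R^2$ forget the coordinate $x_i$. Since $x_i$ and $\pi_i$ are $1$-Lipschitz, the coarea and area formulas give
\[
\int_{\R}\length(T\cap\{x_i=t\})\,dt\leq A,\qquad \int_{\R^2}|T\cap\pi_i^{-1}(y)|\,dy\leq A.
\]
Summed over $i=1,2,3$, these integrals are the averages of $L$ and of $N$ over $s\in[0,1]^3$. So $L+N$ has average at most $6A$.
\end{proof}

Both sides of Theorem~\ref{main} scale like a length, so we may rescale $T$ to make
\[
S^{-1/3}A^{2/3}+S^{-1}A=\tfrac17.
\]
Then $A^2\leq S/343$ and $A\leq S/7$. For the translate given by Lemma~\ref{translate},
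\[
(2N+1)L\leq\tfrac12(L+N)^2+(L+N)\leq 18A^2+6A\leq\tfrac{312}{343}S<S.
\]
Theorem~\ref{lattice} now gives a simple representative of $v$ of diameter at most $\sqrt3$. This proves Theorem~\ref{main} for smooth tori, with the constant $7\sqrt3<13$.

If $T$ is only $C^1$, approximate its parametrization in the $C^1$ norm by a smooth embedding. The displacement $g:T\to\R^3$ has arbitrarily small Lipschitz constant for the Euclidean distance, and extends coordinate by coordinate to a map on $\R^3$ with the same property. Then $\mathrm{id}+g$ is a homeomorphism of $\R^3$ that takes $T$ to a smooth torus and has bi-Lipschitz constant arbitrarily close to $1$. Since $7\sqrt3<13$, the smooth case implies the theorem for $T$. \qed

\subsection{Roadmap to Theorem~\ref{lattice}}

In Section~\ref{planar} we write any simple closed curve in $J$ as a sum of at most $2N+1$ planar Jordan curves. In Section~\ref{proof} we choose a suitable curve, fill its planar pieces by disks, and cut the disks along $T$.

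\section{Cutting a curve into planar curves}\label{planar}

We work in $S^3=\R^3\cup\{\infty\}$, where each lattice plane $P$ becomes a sphere $P\cup\{\infty\}$.

\begin{lemma}\label{rays}
Every oriented simple closed curve $\omega\subset J$ is, as a $1$-cycle, a sum of at most $2N+1$ piecewise smooth Jordan curves, each lying in $P\cup\{\infty\}$ for some lattice plane $P$ that meets $T$.
\end{lemma}

\begin{proof}
If $\omega$ misses $X^1$, it is already planar. Otherwise it consists of $k\leq N$ edges $e_1,\dots,e_k$, where $e_i$ runs from $p_i$ to $p_{i+1}$ and $p_{k+1}=p_1$. Let $\rho_i$ be the ray from $p_i$ to $\infty$ along the lattice line through $p_i$, in the positive coordinate direction. The rays cancel in the sum
\[
\omega=\sum_{i=1}^k c_i,\qquad c_i=e_i+\rho_{i+1}-\rho_i.
\]
The lattice plane $P$ containing $e_i$ also contains the lattice lines through $p_i$ and $p_{i+1}$, so $c_i$ is a cycle in $P\cup\{\infty\}$. The interior of $e_i$ misses $X^1$, and hence misses both rays. If the two rays are disjoint in $\R^3$, then $c_i$ is a Jordan curve through $\infty$. If one contains the other, their common part cancels and leaves a Jordan curve. Otherwise they cross once, and $c_i$ is a figure eight, a sum of two Jordan curves.
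\end{proof}

\section{Proof of Theorem~\ref{lattice}}\label{proof}

Let $T_u$ and $T_v$ be the closures of the components of $S^3-T$, labeled so that $u$ vanishes in $T_u$ and $v$ in $T_v$. By Mayer--Vietoris, $H_1(T)\to H_1(T_u)\oplus H_1(T_v)$ is an isomorphism. So $H_1(T)\cong\Z^2$ is the direct sum of the kernels of the two component maps. These kernels contain the primitive classes $u$ and $v$ respectively, so they are $\Z u$ and $\Z v$. Let $a:H_1(T)\to\Z$ be the coefficient of $u$ in the basis $u,v$. Up to sign, $a$ is the intersection number with $v$.

A \emph{multicurve} is a finite disjoint union of oriented simple closed curves. We use the following standard fact twice.

\begin{lemma}\label{multicurve}
If a multicurve on $T$ represents a nonzero multiple of a primitive class $w$, then one of its components, suitably oriented, represents $w$.
\end{lemma}

\begin{proof}
A simple closed curve on a torus represents either $0$ or a primitive class. Disjoint curves have intersection number $0$, so the nonzero classes of the components agree up to sign. Their sum is a nonzero multiple of $w$, so they equal $\pm w$.
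\end{proof}

We prove Theorem~\ref{lattice} by considering whether $a$ vanishes on the cycles of $J$.

\medskip
\noindent\textbf{Case 1: $a$ vanishes on $H_1(J)$.} Choose a map $f:T\to\R/\Z$ that induces $a$ on $H_1$. Its restriction to $J$ is null-homotopic. By homotopy extension and smoothing, we may assume that $f$ is smooth and $f(J)\subset(-\frac14,\frac14)$. The preimage of a regular value near $\frac12$ is a multicurve disjoint from $J$. It is Poincar\'e dual to $a$, so it represents $\pm v$. By Lemma~\ref{multicurve}, one of its components represents $v$. That component misses $X^2$, so it lies in a single open cube, as required.

\medskip
\noindent\textbf{Case 2: $a$ does not vanish on $H_1(J)$.} We show that $\sys_u(T)\leq(2N+1)L$, contrary to the hypothesis. Simple closed curves generate $H_1(J)$, so one of them, $\omega$, has $a(\omega)\neq0$.

Decompose $\omega$ by Lemma~\ref{rays}. Each of the Jordan curves bounds a disk in its sphere $P\cup\{\infty\}$. Let $C$ be the sum of these disks, oriented so that $\partial C=\omega$. Triangulate the union of the finitely many spheres $P\cup\{\infty\}$ that meet $T$, so that $J$ and the disks are subcomplexes. Every triangle has coefficient at most $2N+1$ in $C$, in absolute value, and lies in exactly one of $T_u$ and $T_v$. Split $C=C_u+C_v$ accordingly, and put
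\[
z=\partial C_u=\omega-\partial C_v.
\]
The first expression is supported in $T_u$ and the second in $T_v$, so $z$ is a cycle in $J$. Since $z$ bounds in $T_u$ and $\omega-z$ bounds in $T_v$, we have $[z]\in\Z u$ and $[\omega]-[z]\in\Z v$. Hence
\[
[z]=a(\omega)\,u\neq0.
\]
Each $1$-simplex of $J$ lies in just one lattice plane. By transversality, exactly one of its two adjacent triangles lies in $T_u$. So its coefficient in $z$ is also at most $2N+1$ in absolute value.

Finally, push $z$ apart on $T$. Replace each edge or circle of $J$ with coefficient $m$ by $|m|$ parallel strands, oriented according to the sign of $m$. Around each vertex, as many strands enter as leave. They can therefore be reconnected without crossings, by repeatedly joining an entering strand to a neighboring leaving strand. For any $\varepsilon>0$, this gives a multicurve in the class $a(\omega)u$ of length at most $(2N+1)L+\varepsilon$. By Lemma~\ref{multicurve}, one of its components represents $u$. Thus $\sys_u(T)\leq(2N+1)L$. \qed

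\end{document}
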